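# Sharp Aubin inequalities of every order under higher moment constraints in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei, Yan and Ye found both optimal constants in Aubin's inequality for the conformal Laplacian under vanishing first moments. We prove a corresponding inequality for the conformal operators of every real order and for vanishing moments up to any degree $m$, in all sufficiently large dimensions. Both constants are optimal for $m=1,2,3$. At the critical order we prove, in large dimensions, the sharp logarithmic Hardy–Littlewood–Sobolev inequality for every $m\ge2$. This gives Beckner–Onofri inequalities with no additive constant, which are sharp for $m=2,3$. In every dimension $n\ge 2$ the critical-order inequalities hold up to the factor $n/(n-1)$.

## 1. Introduction

Integrals on $S=\mathbb S^n$ use the normalized measure, and $g_k$ is the component of $g$ in the spherical harmonics of degree $k$. A *density* is a function $\mu\ge0$ with $\int\mu=1$, which we identify with the measure $\mu\,d\xi$. It is *$m$-balanced* if $\mu_1=\dots=\mu_m=0$.

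Write $m=2l+\iota$ with $\iota\in\{0,1\}$, and put
$$N=\binom{n+l}{n}+\binom{n+l-1}{n}\quad(\iota=0),\qquad N=2\binom{n+l}{n}\quad(\iota=1).$$
This is the Delsarte–Goethals–Seidel lower bound for the size of a spherical $m$-design [DGS]. A design with $N$ points is called *tight*. For $m=1,2,3$ we have $N=2,\ n+2,\ 2n+2$, and tight designs always exist: an antipodal pair, a regular simplex and a cross-polytope.

Let $P_s$ be the conformally covariant operator of order $2s$, normalized by $P_s1=1$. Its eigenvalue in degree $k$ is
$$\omega_k(s)=\frac{(n/2+s)_k}{(n/2-s)_k}.$$
Thus $P_0$ is the identity, $P_1=1-\frac{4}{n(n-2)}\Delta$, and $P_2$ is the Paneitz operator. The critical operator $\mathcal P$ has eigenvalues $\Gamma(k+n)/\Gamma(k)$.

### Previous results

*First moments.* Aubin [Au] showed that vanishing first moments improve the Sobolev constant by the factor $2^{-2/n}$, up to a loss $\varepsilon$. Frank, Jin, Wang and Xiong [FJWX] removed the loss. Wei, Yan and Ye [WYY] also found the optimal $L^2$ coefficient, for all $n\ge3$. The trace case $s=\frac12$ is treated in [T1]; see [T2] for trace inequalities under higher moments. At the critical order, the sharp statement is the Chang–Yang conjecture. It was proved by Gui and Moradifam [GM] for $n=2$ and by Gui, Li, Wei and Ye [GLWY] for $n\ge3$.

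*Higher moments.* On the circle, the sharp critical-order inequalities follow from Szegő's theory [Wi]. For $n\ge2$, Chang and Hang [CH], Hang [Ha], and Hang and Wang [HW] proved inequalities with a loss $\varepsilon$ and an unspecified lower-order constant; see also [Pu]. Chang and Hang asked for the best lower-order constant on $\mathbb S^2$ when $m\ge2$.

The strongest results so far are due to Zhou and Zou [ZZ]. They removed $\varepsilon$ for $s=1$ and $m\le3$, and at the critical order for all $m$. Their lower-order constants are finite but undetermined. Li and Sun [LS] solved an analogous problem for holomorphic moments on the CR sphere. To my knowledge, no optimal lower-order constant was known on $\mathbb S^n$ for any $n\ge2$ and $m\ge2$.

### New results

**Theorem 1.** *Let $s>0$ and $m\ge1$. There is $n_0(s,m)$ such that the following holds for $n\ge n_0$ and $p=\frac{2n}{n-2s}$. If $0\ne u\in H^s(S)$ and $|u|^p/\|u\|_p^p$ is $m$-balanced, then*
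$$\|u\|_p^2\le N^{-2s/n}\langle u,P_su\rangle+(1-N^{-2s/n})\langle u,P_{(s-1)_+}u\rangle .\tag{1.1}$$
*Equality holds only for constants. If a tight $m$-design exists, in particular if $m\le 3$, then the first coefficient cannot be lowered, whatever the second. Given the first, the second cannot be lowered.*

For $s\le1$ the last form is $\|u\|_2^2$. In particular,
$$\|u\|_{\frac{2n}{n-2}}^2\le\|u\|_2^2+\frac{4N^{-2/n}}{n(n-2)}\|\nabla u\|_2^2 .$$
So in high dimensions the best lower-order constant in the inequalities of Hang–Wang and Zhou–Zou for $m=2,3$ equals $1$. For $s>2$, the last form in (1.1) cannot in general be replaced by any multiple of $\|u\|_2^2$ (Section 8).

For the critical order, put $\operatorname{Ent}\mu=\int\mu\log\mu$ and
$$\mathcal I(\mu)=\sum_{k\ge1}\gamma_k\|\mu_k\|_2^2,\qquad \gamma_k=\frac12\binom{n+k-1}{n}^{-1}.$$
This is the quadratic form with kernel $-\frac n2\log(1-\xi\cdot\zeta)$ minus its mean. The logarithmic Hardy–Littlewood–Sobolev inequality [Be, CL] says that $\operatorname{Ent}\mu\ge\mathcal I(\mu)$.

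**Theorem 2.** *Let $m\ge2$ and $n\ge n_0(m)$, and put $\beta=N$. Every $m$-balanced density of finite entropy satisfies*
$$\operatorname{Ent}\mu\ge\beta\,\mathcal I(\mu),\tag{1.2}$$
*with equality only for $\mu=1$. The constant $N$ is optimal for every $m$. If $u\in H^{n/2}(S)$ and $e^{nu}/\int e^{nu}$ is $m$-balanced, then*
$$\log\int e^{nu}-n\int u\le\frac{n}{2(n-1)!\,\beta}\langle u,\mathcal Pu\rangle .\tag{1.3}$$
*The constant in (1.3) is optimal whenever a tight $m$-design exists, in particular for $m=2,3$.*

**Theorem 3.** *For all $n\ge2$ and $m\ge1$, (1.2) and (1.3) hold with $\beta=\frac{n-1}{n}N$.*

On $\mathbb S^2$, Theorem 3 gives the coefficient $2/\lfloor (m+2)^2/4\rfloor$ in front of $\int|\nabla u|^2$, with no additive constant. Berman's determinant inequality [Br] yields $2/(m+2)$.

*What is not proved.* The threshold $n_0$ given by the proofs is very large. The sharp inequalities in low dimensions remain open, including the original question of Chang and Hang on $\mathbb S^2$. When no tight design exists, I do not claim that (1.1) or (1.3) is optimal.

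*Method.* The proofs in [WYY, GLWY] study the second variation at a minimizer. We use no minimizers, so no Lagrange multipliers appear. The main observation is that in high dimensions, a partition of unity built from polynomially many linear functions costs almost nothing in the Hardy–Littlewood–Sobolev form. We cut $\mu$ into cells in which two independent points, after centering, are nearly orthogonal. Each cell is then estimated by a random Gaussian tilt.

The tilts are inspired by Eldan's measure decompositions [El]. The cut by height in Section 5 is in the spirit of [DEFFL].

## 2. Preliminaries

The letters $C,c$ denote positive constants depending only on $s$ and $m$. In Sections 3–5 and 7, $n$ is large in terms of $s$ and $m$. We write $\Phi(x)=x\log x-x+1\ge0$, so that $\operatorname{Ent}\mu=\int\Phi(\mu)$. We write $Z_k$ for the zonal harmonic polynomial of degree $k$ with $Z_k(1)=1$.

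For $0<\sigma<n/2$, let $G_\sigma$ be the multiple of $(1-\xi\cdot\zeta)^{\sigma-n/2}$ with mean one. Lieb's sharp Hardy–Littlewood–Sobolev inequality [Li, Be] states that
$$A_\sigma(g):=\iint G_\sigma\, g(\xi)g(\zeta)=\sum_k\frac{\|g_k\|_2^2}{\omega_k(\sigma)}\le\|g\|^2_{2n/(n+2\sigma)} .\tag{2.1}$$
Equality holds when $g^{2n/(n+2\sigma)}$ is a conformal Jacobian
$$J_{b,e}(\xi)=(1-b^2)^{n/2}(1-b\,e\cdot\xi)^{-n},\qquad 0\le b<1,\quad e\in S .$$

**Lemma 4.** *Let $T\ge2$, $a=n/(T+1)$ and $h_k=(a)_k/(n-a)_k$. Then $h_k\ge T^{-k}$, and every density $\nu\le e^{5T}$ satisfies*
$$\sum_{k\ge1}h_k\|\nu_k\|_2^2\le CT^{-1}\operatorname{Ent}\nu .$$

*Proof.* The ratios $(a+i)/(n-a+i)$ increase from $1/T$, which gives the first claim.

Put $r=1/T$. By (2.1) with $\sigma=n/2-a$, the sum is at most $(\int\nu^{1+r})^2-1$. Comparing second derivatives gives
$$x^{1+r}-1-(1+r)(x-1)\le Cr\,\Phi(x)\qquad(0\le x\le e^{5T}).$$
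Thus $\int\nu^{1+r}\le1+Cr\operatorname{Ent}\nu$. Since $r\operatorname{Ent}\nu\le5$, the claim follows. ∎

The moment conditions enter mainly through the polynomial of [DGS],
$$\phi(t)=\Big(\frac{1+t}{2}\Big)^{\iota}\,{}_2F_1\Big(-l,\ l+n+\iota;\ \frac n2+1;\ \frac{1-t}2\Big)^2 .$$
The squared factor is a Jacobi polynomial, so all zeros of $\phi$ lie in $[-1,1)$. Moreover $\phi\ge0$ on $[-1,1]$, $\phi(1)=1$, $\deg\phi=m$, and $\int\phi(e\cdot\xi)\,d\xi=1/N$. Hence every $m$-balanced $\mu$ satisfies
$$\int\phi(e\cdot\xi)\,d\mu(\xi)=\frac1N\qquad\text{for all }e\in S.\tag{2.2}$$
The formula for $\phi$ shows that, coefficient by coefficient,
$$\phi(t)=t^{2l}\Big(\frac{1+t}2\Big)^\iota+O(1/n).\tag{2.3}$$

## 3. The dual form of Theorem 1

Put
$$\theta=\frac{2s}n,\qquad q=\frac2{1+\theta},\qquad\Lambda=\log N\in[\log2,\,C\log n],\qquad\epsilon=N^\theta-1 .$$
Write $G=G_s$ and
$$A=A_s,\qquad A'=A_{s+1},\qquad B=A-A',\qquad K=A+\epsilon B=N^\theta A-\epsilon A'.$$
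Comparing means gives
$$(1-\xi\cdot\zeta)\,G=q\theta\,G_{s+1}.\tag{3.1}$$
Also
$$r_k(s):=\frac{\omega_k(s)}{\omega_k(s+1)}=\frac{c_s}{c_s+k(k+n-1)},\qquad c_s=\frac{(n-1)^2}4-\Big(s+\frac12\Big)^2.\tag{3.2}$$
In particular $B\ge0$.

**Proposition 5.** *If $\mu\ne1$ is $m$-balanced and $f=\mu^{1/q}$, then $K(f)<1$.*

*Proof of (1.1) from Proposition 5.* Write the right side of (1.1) as $\langle u,Lu\rangle$, and let $r_k=r_k(s)$. We have $P_{(s-1)_+}\ge P_{s-1}$ and $r_k(s-1)\ge r_k$. So the eigenvalues of $L$ are at least $N^{-\theta}\omega_k(s)(1+\epsilon r_k)$. Those of $K$ are $\omega_k(s)^{-1}(1+\epsilon-\epsilon r_k)$. The product is at least $1$, so $L^{-1}\le K$ as forms.

Normalize $\|u\|_p=1$ and take $\mu=|u|^p$, so that $f=|u|^{p-1}$. We claim that
$$1\le\langle u,Lu\rangle\langle f,L^{-1}f\rangle .$$

- If $s\le1$, apply Cauchy–Schwarz to $\langle|u|,f\rangle=1$ and use $\langle|u|,L|u|\rangle\le\langle u,Lu\rangle$. The last inequality holds because $\langle u,(P_s-1)u\rangle$ is a multiple of the Dirichlet energy or of the Gagliardo energy.
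- If $s>1$, apply Cauchy–Schwarz to $\langle u,f\operatorname{sgn}u\rangle=1$. The operator $L=P_{s-1}(1-N^{-\theta}\Delta/c_{s-1})$ has a positivity preserving inverse, so the sign can then be dropped.

Hence $\langle u,Lu\rangle>1$ unless $|u|=1$. If $|u|=1$, then $\langle u,Lu\rangle\ge\|u\|_2^2=1$, with equality only for constants. ∎

To prove Proposition 5 we fix the parameters
$$\rho=(\log n)^{-10},\qquad\delta=\rho^3,\qquad\eta=\delta^4 .$$

## 4. Densities far from the constant

**Lemma 6.** *Let $E\subset S$ be finite and $\varrho(\xi,\zeta)=\max_{e\in E}|e\cdot(\xi-\zeta)|$. For $0\le g\in L^q$,*
$$\iint G\,\varrho^2\,g(\xi)g(\zeta)\le C\theta\,\frac{\log(2|E|)}{n}\,A'(g).$$

*Proof.* Let $z=\xi-\zeta$, $\hat z=z/|z|$ and $a=n/2-s-1$. Then $G_{s+1}$ is a multiple of $|z|^{-2a}$.

On $\mathbb R^{n+1}$, the function $e^{-\tau|z|^2+w\cdot z}$ is $e^{|w|^2/4\tau}$ times a translate of $e^{-\tau|z|^2}$. Taking Fourier transforms gives
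$$\iint e^{-\tau|z|^2}\cosh(w\cdot z)\,g(\xi)g(\zeta)\le e^{|w|^2/4\tau}\iint e^{-\tau|z|^2}g(\xi)g(\zeta).$$
Take $w=b\sqrt{\tau/a}\,e$ with $b\in\mathbb R$, and integrate against $\tau^{a-1}d\tau$. Under the resulting Gamma law, $\tau|z|^2$ has mean $a$. Since $x\mapsto\cosh\sqrt x$ is convex, Jensen's inequality gives
$$\mathbb E\cosh(b\,e\cdot\hat z)\le e^{b^2/4a}.$$
Here $\mathbb E$ refers to the probability measure $G_{s+1}g(\xi)g(\zeta)/A'(g)$ on pairs.

Therefore $\mathbb P(|e\cdot\hat z|>x)\le2e^{-ax^2}$. A union bound yields $\mathbb E\max_{E}|e\cdot\hat z|^2\le(1+\log(2|E|))/a$. Now use (3.1). ∎

**Lemma 7.** *Let $0\le g\in L^q$, $y\in\mathbb R^{n+1}$ and $\lambda>0$. Let $0\le W\in L^1$ be positive where $g>0$. Then*
$$A(g)-\theta\lambda A'(g)\le\int g^2W^{-\theta}e^{-\theta(1-2\theta)\lambda|\xi-y|^2}\Big(\int e^{2\lambda(\xi-y)\cdot(\zeta-y)}W(\zeta)\,d\zeta\Big)^{\theta}d\xi .$$

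*Proof.* Let $X$ be a centered Gaussian vector with covariance $2\lambda\,\mathrm{Id}$. Put
$$w(\xi)=e^{X\cdot(\xi-y)-\lambda|\xi-y|^2},\qquad h=\int wW .$$
Then
$$\mathbb E\sqrt{w(\xi)w(\zeta)}=e^{-\lambda(1-\xi\cdot\zeta)/2}\ge1-\tfrac\lambda2(1-\xi\cdot\zeta).$$
By (3.1), (2.1) and Hölder's inequality,
$$A(g)-\theta\lambda A'(g)\le\mathbb E\,A(\sqrt w\,g)\le\mathbb E\|\sqrt w\,g\|_q^2\le\int g^2W^{-\theta}\,\mathbb E[w^{1-\theta}h^\theta].$$
Let $\kappa=\frac{1-2\theta}{1-\theta}\ge1-2\theta$. Hölder's inequality gives
$$\mathbb E[w^{1-\theta}h^\theta]\le(\mathbb Ew^\kappa)^{1-\theta}(\mathbb E\,wh)^\theta .$$
Finally, $(\mathbb Ew^\kappa)^{1-\theta}=e^{-\theta\kappa\lambda|\xi-y|^2}$ and $\mathbb E\,w(\xi)w(\zeta)=e^{2\lambda(\xi-y)\cdot(\zeta-y)}$. ∎

From now on $\mu$ is $m$-balanced and $f=\mu^{1/q}$. Write $\|g\|_\mu^2=\int_{\{\mu>0\}} g^2\mu^{-\theta}$, so that $\|\chi f\|_\mu^2=\int\chi^2d\mu$.

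**Proposition 8.**

(a) *If $0\le g\le f$, then $K(g)\le(1+\theta\delta)\|g\|_\mu^2$.*

(b) *If $K(f)\ge1$, then $A'(f)\ge1-4\delta$.*

*Proof.* **Step 1: the cells.** There is a set $E\subset S$ with $|E|\le n^C$ such that $H(\xi)=\max_{e\in E}e\cdot\xi$ is nonnegative and
$$\mu\{\xi:\ v\cdot\xi>H(\xi)+\eta\}\le N^{-17}n^{-1}\qquad\text{for all }v\in S.\tag{4.1}$$
To build $E$, start with an antipodal pair and keep adding any $v$ that violates (4.1). Each addition raises $\int H\,d\mu\in[0,1]$ by at least $\eta N^{-17}n^{-1}$, so the process stops within $n^C$ steps.

For $j=(e,t)$ with $e\in E$ and $t\in\eta\mathbb Z\cap[0,1]$, define the cell
$$C_j=\{\xi:\ |e\cdot\xi-t|\le2\eta,\ \ |H(\xi)-t|\le2\eta\}.$$
There are $M\le n^C$ cells.

**Step 2: a partition of unity.** Let
$$a_j=\big(2-\eta^{-1}\max\{|e\cdot\xi-t|,\,|H-t|\}\big)_+ .$$
Then $|a_j(\xi)-a_j(\zeta)|\le\varrho/\eta$, and $\max_ja_j\ge1$ everywhere.

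Choose an integer $d\le C\log n$ with $4^{d-1}\ge M$. Put $V=(a_j^d)_j$ and $\chi=V/|V|$. Then $\sum\chi_j^2=1$, and $\chi_j$ is supported in $C_j$. Separating the indices with $a_j<\frac12$ gives
$$\sum_j a_j^{2d-2}\le4|V|^2+M4^{1-d}\le5|V|^2 .$$
Hence $|V(\xi)-V(\zeta)|\le\sqrt5\,d\,\eta^{-1}\varrho\,(|V(\xi)|+|V(\zeta)|)$, and so $|\chi(\xi)-\chi(\zeta)|\le9d\varrho/\eta$. By Lemma 6,
$$A(g)-\sum_jA(\chi_jg)=\frac12\iint G\,|\chi(\xi)-\chi(\zeta)|^2g(\xi)g(\zeta)\le C\theta\frac{\log^3n}{n\eta^2}A'(g)\le\theta\eta A'(g).$$
Also $\sum_jA'(\chi_jg)\le A'(g)$. Thus for $\lambda\ge0$,
$$A(g)-\theta(\lambda+\eta)A'(g)\le\sum_j\big[A(\chi_jg)-\theta\lambda A'(\chi_jg)\big].\tag{4.2}$$

**Step 3: one cell.** Fix $j=(e,t)$ and put $y=te$. Given a vector $w$ with $|w|\le2$, apply (4.1) to the unit vector in the direction of $e+\sqrt\eta\,w$. For $\zeta\in C_j$ outside a set of $\mu$-measure at most $N^{-17}n^{-1}$, we get
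$$\zeta\cdot(e+\sqrt\eta\,w)\le(t+3\eta)(1+\sqrt\eta\,e\cdot w+2\eta).$$
Since $\zeta\cdot e\ge t-2\eta$, this gives $(\zeta-y)\cdot w\le8\sqrt\eta=8\delta^2$.

Put $I_j=\min\{\Lambda,-\log\mu(C_j)\}\ge0$. For $0<\lambda\le2\Lambda$ and $\xi\in S$ we obtain
$$\int_{C_j}e^{2\lambda(\xi-y)\cdot(\zeta-y)}d\mu(\zeta)\le\mu(C_j)e^{32\Lambda\delta^2}+\frac1{Nn}\le e^{-I_j+C\Lambda\delta^2}.$$
On $C_j$ we have $|\xi-y|^2\ge1-t^2-4\eta$. So Lemma 7 with $W=\mu1_{C_j}$ gives
$$A(\chi_jg)-\theta\lambda A'(\chi_jg)\le e^{-\theta[I_j+\lambda(1-t^2)-C\Lambda\delta^2]}\,\|\chi_jg\|_\mu^2 .\tag{4.3}$$

Let
$$\lambda_0=\frac{1-N^{-\theta}}{\theta}-\eta\in[\Lambda-2\eta,\Lambda],\qquad K_0=N^\theta(A-\theta\lambda_0A').$$
Then (4.2) and (4.3) become
$$K(g)\le\sum_jK_0(\chi_jg),\qquad K_0(\chi_jg)\le e^{-\theta[I_j-\Lambda t^2-C\Lambda\delta^2]}\|\chi_jg\|_\mu^2.\tag{4.4}$$
The next two steps prove that
$$K_0(\chi_jg)<\|\chi_jg\|_\mu^2\qquad\text{if }t\ge\delta\text{ and }\chi_jg\ne0.\tag{4.5}$$

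**Step 4: cells with $t\ge1-c_*$.** Here $c_*>0$ is a small constant depending on $m$, and the cell has diameter $D\le4\sqrt{c_*}$. These cells contain the concentrating bubbles, so we cannot afford the error term in (4.4).

Let $\lambda_1=2l+\iota/2$, the limit of $\phi'(1)$. Then $\lambda_1\le\lambda_0$: for $m=1$ because $\frac12<\log2$, and for $m\ge2$ because $\Lambda\to\infty$.

Let $\tilde g=\chi_jg/\|\chi_jg\|_q$ and $\nu=\tilde g^q$. In this step put
$$y=\int\xi\,d\nu,\qquad v=\int|\xi-y|^2d\nu=1-|y|^2>0 .$$
For small $c_*$ and $\xi\in C_j$,
$$\int e^{2\lambda_1(\xi-y)\cdot(\zeta-y)}d\nu(\zeta)\le1+4\lambda_1^2D^2|\xi-y|^2\le e^{\lambda_1|\xi-y|^2/10}.$$
Lemma 7 with $W=\nu$ therefore gives
$$K_0(\tilde g)\le N^\theta(1-0.85\,\theta\lambda_1v).$$

By (2.3), for small $c_*$ we have $-\log\phi(r)\le\frac32\lambda_1(1-r)$ on $[1-8c_*,1]$, and also $|y|\ge0.9$. Let $\hat y=y/|y|$. Then $\hat y\cdot\xi\ge1-8c_*$ on $C_j$. By (2.2), $N\phi(\hat y\cdot\xi)\mu$ is a density. Hence
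$$\int\log\frac\nu\mu\,d\nu\ge\int\log\big(N\phi(\hat y\cdot\xi)\big)\,d\nu\ge\Lambda-\tfrac32\lambda_1(1-|y|)\ge\Lambda-0.8\,\lambda_1v .$$
By Jensen's inequality,
$$\|\tilde g\|_\mu^2=\int(\nu/\mu)^\theta d\nu\ge N^\theta(1-0.8\,\theta\lambda_1v).$$
This proves (4.5) for these cells.

**Step 5: cells with $\delta\le t\le1-c_*$.** By (2.2),
$$\mu(C_j)\min_{|r-t|\le2\eta}\phi(r)\le1/N .$$

- If $m=1$, this gives $I_j\ge\log(1+t-2\eta)\ge(t-2\eta)\log2$. So $I_j-\Lambda t^2\ge c\delta$.
- If $m\ge2$, the minimum is at least $c\delta^m$ by (2.3). So $I_j-\Lambda t^2\ge c_*\Lambda-C\log\log n\ge1$.

In both cases (4.4) implies (4.5).

**Step 6: conclusion.** For cells with $t<\delta$, (4.4) gives
$$K_0(\chi_jg)\le e^{-\theta[I_j-C\Lambda\delta^2]}\|\chi_jg\|_\mu^2 .$$
Since $I_j\ge0$, this and (4.5) prove (a).

The cells with $t<\delta$ lie in $\{H\le2\delta\}$. If $\mu\{H\le2\delta\}\le1-\delta$, they all have $I_j\ge\delta$. Summing over all cells then gives $K(f)<1$.

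Now suppose $K(f)\ge1$. Then $\mu\{H>2\delta\}<\delta$, so $\int H^2d\mu\le\delta+4\delta^2$. Apply (4.2) and (4.3) with $\lambda=2\Lambda-\eta$:
$$A(f)-2\theta\Lambda A'(f)\le\int e^{-2\theta\Lambda(1-H^2)+C\theta\Lambda\delta^2}d\mu\le1-2\theta\Lambda(1-2\delta).$$
On the other hand, $K(f)\ge1$ gives
$$1-A(f)\le(1-N^{-\theta})(1-A'(f))\le\theta\Lambda(1-A'(f)).$$
Adding the two inequalities yields $1-A'(f)\le4\delta$. ∎

## 5. Densities near the constant

In this section $T=\rho n$. Put
$$\kappa=\frac2{n+2s+2},\qquad\psi(x)=(1-\kappa)x+\kappa-x^{1-\kappa}\ge0 .$$
By (2.1) with $\sigma=s+1$, every density $\nu$ satisfies
$$1-A'(\nu^{1/q})\ge1-\int\nu^{1-\kappa}=\int\psi(\nu).\tag{5.1}$$
Moreover
$$\psi(x)\ge\Phi(x)/n\quad(0\le x\le e^{5T}),\qquad\psi(x)\ge\rho x\quad(x\ge e^T).\tag{5.2}$$
The first bound follows by comparing second derivatives. The second follows from $\kappa T\sim2\rho$.

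The next lemma needs no moment conditions.

**Lemma 9.** *Let $\nu\le e^{5T}$ be a density and $y=\int\xi\,d\nu$. Then*
$$K(\nu^{1/q})\le1+C\theta\Lambda|y|^2-\frac{\theta}{5n}\operatorname{Ent}\nu .$$

*Proof.* Let $g=\nu^{1/q}$ and $U_e=J_{b,e}^{1/q}$. Here $b^2=C_1\epsilon\le C\Lambda/n$, and the constant $C_1$ is fixed below. We estimate $\int A(U_eg)\,de$ from both sides.

*Lower bound.* Write $U$ for any one of the functions $U_e$, and $U^{(j)}$ for its component of degree $j$. Then
$$\int U_e(\xi)U_e(\zeta)\,de=\sum_j\|U^{(j)}\|_2^2Z_j(\xi\cdot\zeta).$$
The product $Z_jZ_k$ is positive definite, so it is a convex combination of $Z_0,\dots,Z_{j+k}$. Since $\omega_k=\omega_k(s)$ increases in $k$, the Funk–Hecke formula gives
$$\int A(U_eg)\,de\ge\sum_{j,k}\frac{\|U^{(j)}\|_2^2\|g_k\|_2^2}{\omega_{j+k}} .$$
By (3.2), $1-r_k\le Ck/(n+k)$. Therefore
$$\log\frac{\omega_j\omega_k}{\omega_{j+k}}=\sum_{i<j}\int_{-s}^s\frac{k\,dx}{(\frac n2+x+i)(\frac n2+x+i+k)}\ge c\,\frac{j}{n+j}\,\frac k{n+k}\ge c(1-r_j)(1-r_k).$$
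Since $A(U)=1$, we obtain
$$\int A(U_eg)\,de\ge A(g)+cB(U)B(g).$$

The conformal map with Jacobian $J=J_{b,e}$ has an inverse with Jacobian $J_{b,-e}$. Changing variables gives
$$\operatorname{Ent}J=-\int\log J\ge nb^2\Big(\frac12-\frac1{n+1}\Big).$$
Also $J\le e^{2nb}\le e^{5T}$. So (5.1) and (5.2) give $B(U)\ge b^2/4$. We can thus fix $C_1$ so that
$$\int A(U_eg)\,de\ge A(g)+2\epsilon B(g).\tag{5.3}$$

*Upper bound.* Let $h(e)=\int J_{b,e}\,d\nu$, so that $h=\sum p_k\nu_k$ for some multipliers $p_k$. By (2.1) and $h^\theta\le1+\theta(h-1)$,
$$\int A(U_eg)\,de\le\int h^{1+\theta}\le1+\theta\sum_{k\ge1}p_k^2\|\nu_k\|_2^2 .$$
Rodrigues' formula gives
$$p_k=\frac{(n)_k\,b^k(1-b^2)^{n/2}}{(n+1)(n+3)\cdots(n+2k-1)}\int_{\mathbb S^{n+2k}}(1-b\,\xi_1)^{-n-k}d\xi .$$
By Hölder's inequality and the normalization of conformal Jacobians on $\mathbb S^{n+2k}$, the integral is at most $(1-b^2)^{-(n+k)/2}$. So $0\le p_k\le(2b)^k$.

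We have $\|\nu_1\|_2^2=(n+1)|y|^2$ and $4b^2T\le C\Lambda\rho<1$. Lemma 4 now gives
$$\sum_{k\ge1}p_k^2\|\nu_k\|_2^2\le C\Lambda|y|^2+(4b^2T)^2\,\frac CT\operatorname{Ent}\nu\le C\Lambda|y|^2+C\Lambda^2\rho\,\frac{\operatorname{Ent}\nu}n=:\mathcal R .$$

*Conclusion.* Let $D=1-A(g)\ge0$ and $B=B(g)$. We have shown that $2\epsilon B-D\le\theta\mathcal R$. By (5.1) and (5.2), $B+D\ge\operatorname{Ent}\nu/n$. Hence
$$K(g)-1=\tfrac23(2\epsilon B-D)-\tfrac13(\epsilon B+D)\le\theta\mathcal R-\frac\epsilon{3n}\operatorname{Ent}\nu .$$
The lemma follows because $\epsilon\ge\theta\log2$ and $\Lambda^2\rho\to0$. ∎

*Proof of Proposition 5.* Suppose that $\mu\ne1$ and $K(f)\ge1$. Let $\Omega=\{\mu>e^T\}$ and $\tau=\mu(\Omega)$. Proposition 8(b), (5.1) and (5.2) give $\tau\le4\rho^2$. If $\tau=0$, Lemma 9 with $y=0$ gives $K(f)<1$. So $\tau>0$.

Put
$$\vartheta=\min\{\pi/2,\ (T^{-1}\log\mu-1)_+\},\qquad f_{\rm lo}=f\cos\vartheta,\qquad f_{\rm hi}=f\sin\vartheta .$$

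*The cost of the cut.* We have $A'(f)\ge A'(f_{\rm lo})+A'(f_{\rm hi})$ and
$$A(f)-A(f_{\rm lo})-A(f_{\rm hi})\le\iint_{\mu(\zeta)<\mu(\xi)}G\,f(\xi)f(\zeta)\,(\vartheta(\xi)-\vartheta(\zeta))^2 .$$
Let $x=\min\{\log\mu(\xi),3T\}$ and $x'=\log\mu(\zeta)$. The integrand vanishes unless $\xi\in\Omega$ and $x'<x$. In that case
$$f(\zeta)(\vartheta(\xi)-\vartheta(\zeta))^2\le T^{-2}e^{x'/q}(x-x')^2\le CT^{-2}e^{x/q}.$$
Also $f(\xi)e^{x/q}\le e^{\theta x}\mu(\xi)\le C\mu(\xi)$. Since $G$ has mean one,
$$K(f)\le K(f_{\rm lo})+K(f_{\rm hi})+C\tau T^{-2}\le K(f_{\rm lo})+K(f_{\rm hi})+\theta\delta\tau.\tag{5.4}$$

*The high part.* By Proposition 8(a),
$$K(f_{\rm hi})\le\int\sin^2\vartheta\,d\mu+\theta\delta\tau.\tag{5.5}$$

*The low part.* Let $w=\cos^q\vartheta$, $M=\int w\,d\mu\ge1-\tau$ and $\nu=w\mu/M$. Then $\nu\le2e^{3T}$. Since $\mu$ has barycenter zero, $|\int\xi\,d\nu|\le2\tau$. Lemma 9 gives
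$$K(f_{\rm lo})\le M^{1+\theta}+C\theta\Lambda\tau^2-\frac\theta{10n}\operatorname{Ent}\nu .$$
The function $x^{1+\theta}$ has second derivative at least $\theta$ on $(0,1]$. Also $w=1$ outside $\Omega$. Hence
$$\int\cos^2\vartheta\,d\mu-M^{1+\theta}\ge\frac\theta2\operatorname{Var}_\mu w\ge\frac\theta2(1-\tau)\int(1-w)^2d\mu\ge\frac\theta{16}\,\mu\{w<\tfrac12\}.$$
On $\Omega\cap\{w\ge\frac12\}$ we have $\nu\ge\mu/2$, so $\Phi(\nu)\ge T\mu/4$ there. Combining these bounds,
$$K(f_{\rm lo})\le\int\cos^2\vartheta\,d\mu+C\theta\Lambda\tau^2-\frac{\theta\rho\tau}{40}.\tag{5.6}$$

Adding (5.4)–(5.6) gives
$$K(f)\le1+\theta\tau\Big(2\rho^3+C\Lambda\rho^2-\frac\rho{40}\Big)<1,$$
a contradiction. ∎

## 6. Proof of Theorem 3

First we show that (1.2) implies (1.3), for any $\beta>0$. With $\mu=e^{nu}/\int e^{nu}$,
$$\log\int e^{nu}-n\int u=n\sum_{k\ge1}\langle u_k,\mu_k\rangle-\operatorname{Ent}\mu\le\sum_{k\ge1}\frac{n^2\|u_k\|_2^2}{4\beta\gamma_k}.$$
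The last sum is the right side of (1.3).

To prove (1.2) we use the reflection that exchanges two points. This device appears in the proof of the isoperimetric inequality by Banchoff and Pohl [BP].

Let $\mu$ be smooth, positive and $m$-balanced, and put
$$U(\xi)=-\frac n2\int\log(1-\xi\cdot\zeta)\,d\mu(\zeta).$$
Fix $\xi\in S$ and a vector $a\perp\xi$. Write $t=\xi\cdot\zeta$, and consider the vector field in the variable $\zeta$
$$X=a+\frac{a\cdot\zeta}{1-t}(\xi-\zeta)=\nabla(a\cdot\zeta)+\frac{a\cdot\zeta}{1-t}\nabla t .$$
It is the reflection of $a$ in the hyperplane $(\xi-\zeta)^\perp$, so $|X|=|a|$.

Linear functions are eigenfunctions of $-\Delta$ with eigenvalue $n$. Also $|\nabla t|^2=1-t^2$ and $\nabla(a\cdot\zeta)\cdot\nabla t=-t\,a\cdot\zeta$. These identities give
$$\operatorname{div}X=-(n-1)\frac{a\cdot\zeta}{1-t},\qquad X\cdot\nabla t=a\cdot\zeta .$$
Since $\phi(1)=1$, it follows that
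$$-\operatorname{div}(\phi(t)X)=(n-1)\frac{a\cdot\zeta}{1-t}+(a\cdot\zeta)\,Q(t),\qquad\deg Q\le m-1.$$
The last term is a polynomial of degree at most $m$ with mean zero. So it integrates to zero against $\mu$.

Since $X$ is bounded and $n\ge2$, integration by parts produces no term at $\zeta=\xi$. Hence
$$\frac{2(n-1)}n\,a\cdot\nabla U(\xi)=\int\phi(t)\,X\cdot\nabla\mu(\zeta)\,d\zeta .$$
Take $a=\nabla\mu(\xi)$ and integrate in $\xi$. The arithmetic–geometric mean inequality and (2.2) give
$$\frac{2(n-1)}n\int\nabla\mu\cdot\nabla U\le\iint\phi(\xi\cdot\zeta)\frac{|\nabla\mu(\xi)|^2}{\mu(\xi)}\mu(\zeta)=\frac1N\int\frac{|\nabla\mu|^2}\mu .$$

The heat flow preserves $m$-balanced densities. The last inequality says that $\operatorname{Ent}-\frac{n-1}nN\,\mathcal I$ decreases along it. This quantity tends to $0$ at infinite time, so it is nonnegative at every positive time. Letting the time tend to zero proves (1.2). ∎

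## 7. Proof of the inequality in Theorem 2

Here $l\ge1$ and $N\asymp n^l$. Norms of functions of $t\in[-1,1]$ refer to the law of $t=e\cdot\xi$.

The variable $\sqrt n\,t$ has moments bounded uniformly in $n$, and its density is uniformly bounded below on $[-1,1]$. Hence every polynomial $Q$ of degree at most $k\le m+1$ satisfies
$$|Q(t)|\le C\|Q\|_1(1+\sqrt n|t|)^k .\tag{7.1}$$
Since $\mu$ is $2l$-balanced,
$$\int(1+\sqrt n\,|\xi\cdot\zeta|)^{2l}d\mu(\zeta)\le C\qquad\text{for all }\xi.\tag{7.2}$$
Let $g(t)=-\frac n2\log(1-t)$. The beta integral gives
$$\int e^{\pm g/\sqrt n}=\int(1-t)^{\mp\sqrt n/2}\le C.\tag{7.3}$$

Put $T=\sqrt n\log^2n$, $\Omega=\{\mu>e^T\}$ and $\tau=\mu(\Omega)$. Define
$$\nu=\mu1_{\Omega^c}+\tau,\qquad\mathcal E_0=\int_{\Omega^c}\Phi(\mu),\qquad\mathcal E=\mathcal E_0+T\tau .$$
Then $\nu$ is a density. Convexity of $\Phi$ gives the second of the following bounds, and the first is immediate:
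$$\operatorname{Ent}\mu\ge\mathcal E_0+\int_\Omega\log\mu\,d\mu-\tau,\qquad\operatorname{Ent}\nu\le2\mathcal E .\tag{7.4}$$

**Step 1: factoring the kernel.** We have $g(t)=\frac n2\int_1^\infty\frac{t\,dx}{x(x-t)}$. Define
$$R(t)=\frac n2\int_1^\infty\frac{t\,dx}{\phi(x)\,x(x-t)} .$$
Since $x-t$ divides $\phi(x)-\phi(t)$, the function $g-\phi R$ is a polynomial of degree at most $m$.

The polynomial $\phi$ is the product of the factors $\frac{x-r}{1-r}$ over its zeros $r$. Each factor is at least $1$ for $x\ge1$. By (2.3), $\phi$ has a double zero $r\ge-\frac13$, and its factor is at least $x^{3/4}$. So $\phi(x)\ge x^{3/2}$ for $x\ge1$.

It follows that $|R|\le|g|$ and $0\le R'\le g'$. It also follows that $R(t)\le\frac25\,g(t)/(1-t)$ for $t\ge0$. The point where $g=T$ tends to $0$ as $n\to\infty$. Therefore
$$R\le0.45\,T+(g-T)_+ .\tag{7.5}$$

Let $\Pi$ be the orthogonal projection of $\phi R$ onto the polynomials of degree at most $2l$, and put $F=\phi R-\Pi$. The kernel $F(\xi\cdot\zeta)$ has eigenvalues $F_k=0$ for $k\le2l$ and $F_k=\gamma_k$ for $k>m$.

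By (7.1) and (7.3), $\|\phi R\|_2\le\|\phi\|_4\|g\|_4\le C\sqrt n/N$. Also $\|Z_{2l+1}\|_2\asymp n^{-l-1/2}$. With (7.1) and (7.2), these bounds give
$$N|F_{2l+1}|\le Cn^{-l},\qquad N\int|\Pi(\xi\cdot\zeta)|\,d\mu(\zeta)\le C\sqrt n .\tag{7.6}$$

By (2.2), the measure $d\Gamma=N\phi(\xi\cdot\zeta)\,d\mu(\xi)\,d\mu(\zeta)$ has both marginals equal to $\mu$. Let $\mathcal D$ be the set of pairs with at least one point in $\Omega$. We have $\mathcal I(\mu)=\iint F\,d\mu\,d\mu$, and $F$ annihilates constants. Therefore
$$N\mathcal I(\mu)\le N\sum_{k>2l}F_k\|\nu_k\|_2^2+\int_{\mathcal D}R\,d\Gamma+C\sqrt n\,\tau.\tag{7.7}$$

**Step 2: the sum in (7.7) is at most $o(1)\,\mathcal E$.** In the notation of Lemma 4, $\gamma_k/h_k$ decreases in $k$, because $\gamma_{k+1}/\gamma_k=k/(n+k)$. Since $\gamma_{2l+2}\le Cn^{-2l-1}$,
$$N\sum_{k\ge2l+2}\gamma_k\|\nu_k\|_2^2\le Cn^{-l-1}T^{2l+1}\operatorname{Ent}\nu=o(1)\operatorname{Ent}\nu .$$

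It remains to treat
$$Y(\xi):=\nu_{2l+1}(\xi)=\|Z_{2l+1}\|_2^{-2}\int_{\Omega^c}Z_{2l+1}(\xi\cdot\zeta)\,d\mu(\zeta).$$
Split the integral at $|\xi\cdot\zeta|=n^{-1/5}$. On the inner part use (7.1) and (7.2). The outer part has measure at most $2e^{-n^{3/5}/2}$, and $\mu\le e^T$ on $\Omega^c$. This gives $\|Y\|_\infty\le Cn^{l+4/5}$.

Let $W$ be the quadratic Wasserstein distance from the uniform measure to $\nu$. Talagrand's inequality on the sphere [OV] states that $W^2\le\frac2{n-1}\operatorname{Ent}\nu$. On each great circle, $Y$ is a trigonometric polynomial of degree at most $2l+1$. By Bernstein's inequality, its second derivative is at most $C\|Y\|_\infty$ in absolute value. Taylor expansion along the geodesics of an optimal coupling yields
$$\|Y\|_2^2=\int Y\,d\nu-\int Y\le\|\nabla Y\|_2\,W+C\|Y\|_\infty W^2 .$$
Since $\|\nabla Y\|_2\le C\sqrt n\,\|Y\|_2$, we get $\|Y\|_2^2\le C(1+n^{l-1/5})\operatorname{Ent}\nu$. By (7.6),
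$$N|F_{2l+1}|\,\|Y\|_2^2\le Cn^{-1/5}\operatorname{Ent}\nu .$$

**Step 3: the integral in (7.7).** Let $x=\max\{\log\mu(\xi),T\}$ and $x'=\max\{\log\mu(\zeta),T\}$. Put
$$X=\Big(g(\xi\cdot\zeta)-\frac{x+x'}2-0.01\,T\Big)_+ .$$
By (7.5), $R\le0.46\,T+\big(\frac{x+x'}2-T\big)+X$. Since $\Gamma(\mathcal D)\le2\tau$,
$$\int_{\mathcal D}R\,d\Gamma\le\int_\Omega\log\mu\,d\mu-0.08\,T\tau+\int_{\mathcal D}X\,d\Gamma .$$

Let $a=n^{-1/2}$. Using $z_+\le a^{-1}e^{az}$ and $\phi\le C$, we get
$$\int_{\mathcal D}X\,d\Gamma\le CN\sqrt n\,e^{-0.01\log^2n}\iint(1-\xi\cdot\zeta)^{-\sqrt n/2}\,(\mu1_\Omega)^{1-a/2}(\xi)\,\mu^{1-a/2}(\zeta).$$
Let $M=\mu\{\mu>2\}$. Then $\tau\le M\le C\mathcal E$. Write
$$\mu^{1-a/2}\le2+(\mu1_{\{\mu>2\}})^{1-a/2}.$$
By (7.3) and (2.1) with $\sigma=(n-\sqrt n)/2$, the double integral is at most $C(\tau+M^{2-a})\le C\mathcal E$. So $\int_{\mathcal D}X\,d\Gamma\le o(1)\,\mathcal E$.

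**Conclusion.** Combining the three steps with (7.4) gives
$$N\,\mathcal I(\mu)\le\operatorname{Ent}\mu-0.07\,\mathcal E$$
for large $n$. Since $\mathcal E=0$ only when $\mu=1$, this proves (1.2) and its equality case. By Section 6, (1.3) follows. ∎

## 8. Optimality

In this section $n$ is fixed and $b\to1$.

**The constant in (1.2).** Use the Gauss–Radau quadrature (for $\iota=0$) or the Gauss–Lobatto quadrature (for $\iota=1$) for the law of $e\cdot\xi$. Its nodes are $1$ and the zeros of $\phi$. It has positive weights and is exact in degree $m$. Applying it to $\phi$ shows that the weight at $1$ is $1/N$. So there is a zonal probability measure $N^{-1}\delta_e+\mu'$ whose components of degrees $1,\dots,m$ vanish.

Fix $\varepsilon\in(0,1)$, and let $\mu''$ be a smoothing of $\mu'$ by the heat flow. Put
$$\mu^b=(1-\varepsilon)(N^{-1}J_{b,e}+\mu'')+\varepsilon-Y_b ,$$
where $Y_b$ is the part of the first term in degrees $1,\dots,m$. If the smoothing time is short and $b$ is close to $1$, then $|Y_b|\le\varepsilon$. So $\mu^b$ is an $m$-balanced density.

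With $w=(1-\varepsilon)/N$, the difference $\mu^b-wJ_{b,e}$ is nonnegative and uniformly bounded. Hence
$$\operatorname{Ent}\mu^b\le w\operatorname{Ent}J_{b,e}+O(1),\qquad\mathcal I(\mu^b)=w^2\,\mathcal I(J_{b,e})+O(1).$$
By the equality case in [Be, CL], $\mathcal I(J_{b,e})=\operatorname{Ent}J_{b,e}\to\infty$. So (1.2) forces $\beta\le N/(1-\varepsilon)$ for every $\varepsilon$.

**The constant in (1.3).** Let $e_1,\dots,e_N$ be a tight design and $J_i=J_{b,e_i}$. By the Funk–Hecke formula, $N^{-1}\sum J_i$ is $m$-balanced.

Let $nu=\log(N^{-1}\sum J_i)$ and $\ell=-\frac n2\log(1-b^2)$. The left side of (1.3) is $\ell+O(1)$. Up to an additive constant,
$$nu=\sum_i\log J_i+\log\sum_i\prod_{j\ne i}(1-b\,e_j\cdot\xi)^n .$$
The last term is bounded in $C^\infty$. Since $\mathcal P\log J_i=n!\,(J_i-1)$, the right side of (1.3) is $N\ell/\beta+O(1)$. So $\beta\le N$.

**The constants in (1.1).** With the same design, let $u=(\sum J_i)^{1/p}$ and $v_i=J_i^{1/p}$. Then $P_sv_i=v_i^{p-1}$, and $v_i\rightharpoonup0$ in $H^s$.

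Take a smooth partition of unity $(\alpha_i)$ with $\alpha_i=1$ near $e_i$. Then
$$u=\sum_i\psi_iv_i,\qquad\psi_i=\alpha_i\Big(\sum_jJ_j/J_i\Big)^{1/p}.$$
Each $\psi_i$ converges in $C^\infty$ to a function equal to $1$ at $e_i$. The commutator $[P_s,\psi_i]$ has order $2s-1$, so
$$\langle(\psi_i-1)v_i,P_s(\psi_i-1)v_i\rangle=\int(\psi_i-1)^2J_i+o(1)\to0 .$$
Also $\langle v_i,P_sv_j\rangle\to0$ for $i\ne j$. Thus
$$\langle u,P_su\rangle\to N,\qquad\langle u,P_{(s-1)_+}u\rangle\to0,\qquad\|u\|_p^2=N^{1-2s/n}.$$
So the first coefficient in (1.1) cannot be lowered. The function $u=1$ shows that the second cannot be lowered either. This completes the proofs of Theorems 1 and 2. ∎

**An $L^2$ remainder is impossible for $s>2$.** Let $m=1$, $s>2$ and $n>4s$. Suppose that
$$\|u\|_p^2\le2^{-2s/n}\langle u,P_su\rangle+C\|u\|_2^2$$
whenever $|u|^p$ has barycenter zero.

Take $u=J_{b,e}^{1/p}+c\,J_{b',-e}^{1/p}$, with $c>0$ chosen so that the barycenter vanishes. Let $b'\to1$ with $b$ fixed. Then $c^p\to y:=\int e\cdot\xi\,J_{b,e}$, and we obtain
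$$(1+y)^{2/p}-2^{-2s/n}(1+y^{2/p})\le C\int J_{b,e}^{2/p}.$$
As $b\to1$, the left side is comparable to $(1-y)^2\asymp(1-b)^2$. The right side is $O((1-b)^s)$. This is a contradiction.

## References

- [Au] T. Aubin, Meilleures constantes dans le théorème d'inclusion de Sobolev et un théorème de Fredholm non linéaire pour la transformation conforme de la courbure scalaire, *J. Funct. Anal.* 32 (1979).
- [BP] T. Banchoff and W. Pohl, A generalization of the isoperimetric inequality, *J. Differential Geom.* 6 (1971).
- [Be] W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality, *Ann. of Math.* 138 (1993).
- [Br] R. Berman, Sharp inequalities for determinants of Toeplitz operators and $\bar\partial$-Laplacians on line bundles, arXiv:0905.4263.
- [CH] S.-Y. A. Chang and F. Hang, Improved Moser–Trudinger–Onofri inequality under constraints, *Comm. Pure Appl. Math.* 75 (2022).
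- [CL] E. Carlen and M. Loss, Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$, *Geom. Funct. Anal.* 2 (1992).
- [DEFFL] J. Dolbeault, M. Esteban, A. Figalli, R. Frank and M. Loss, Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence, *Camb. J. Math.* 13 (2025).
- [DGS] P. Delsarte, J.-M. Goethals and J. Seidel, Spherical codes and designs, *Geom. Dedicata* 6 (1977).
- [El] R. Eldan, Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation, *Probab. Theory Related Fields* 176 (2020).
- [FJWX] R. Frank, T. Jin, H.-Y. Wang and J. Xiong, Sharp Sobolev inequalities under first moment constraints, arXiv:2610.20001.
- [GLWY] C. Gui, T. Li, J. Wei and Z. Ye, A positive answer to the generalized Chang–Yang conjecture on $\mathbb S^N$, arXiv:2608.13497.
- [GM] C. Gui and A. Moradifam, The sphere covering inequality and its applications, *Invent. Math.* 214 (2018).
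- [Ha] F. Hang, A remark on the concentration compactness principle in critical dimension, *Comm. Pure Appl. Math.* 75 (2022).
- [HW] F. Hang and X. Wang, Improved Sobolev inequality under constraints, *Int. Math. Res. Not.* (2022).
- [Li] E. Lieb, Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities, *Ann. of Math.* 118 (1983).
- [LS] T. Li and J. Sun, Sharp CR Beckner–Onofri inequalities under high-order holomorphic moment constraints, arXiv:2610.31092.
- [OV] F. Otto and C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, *J. Funct. Anal.* 173 (2000).
- [Pu] E. Putterman, Cubature formulas and Sobolev inequalities, arXiv:2012.08109.
- [T1] A sharp Sobolev trace inequality in the unit ball, arXiv:2612.10882.
- [T2] Sharp Sobolev trace inequalities on the unit ball under moment constraints, arXiv:2612.16167.
- [Wi] H. Widom, On an inequality of Osgood, Phillips and Sarnak, *Proc. Amer. Math. Soc.* 102 (1988).
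- [WYY] J. Wei, Z. Yan and Z. Ye, Sharp Aubin inequalities on $\mathbb S^n$, arXiv:2610.23069.
- [ZZ] Y. Zhou and W. Zou, Improved Sobolev and Moser–Trudinger–Onofri inequalities under constraints: sharpness and quantitative remainders, arXiv:2610.26691.
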